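\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Exact Simulation for Multivariate Diffusions:\\ the Dini Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much continuity is needed to sample a multivariate elliptic diffusion exactly from finitely many evaluations of its coefficients. In dimension at least two, this is possible if and only if the prescribed modulus of continuity of the diffusion matrix satisfies Dini's condition. When it does, the drift need only be bounded and measurable, the running time has exponential tails, and for H\"older moduli the expected cost is polynomial in the dimension. When it does not, no exact algorithm exists, whatever its cost. Our sampler extends to unbounded, locally elliptic coefficients. It applies plain acceptance-rejection to a parametrix expansion whose terms are all nonnegative. A second sampler achieves finite expected cost for smooth hypoelliptic equations.
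\end{abstract}

\section{Introduction}

Let $D\subseteq\R^d$ be open, and let $X$ solve in $D$ the It\^o stochastic differential equation (SDE)
\begin{equation}\label{eq:SDE}
dX(t)=\mu(t,X(t))\,dt+\sigma(t,X(t))\,dW(t),\qquad X(0)=x_0,\qquad 0\le t\le T,
\end{equation}
where $W$ is a Brownian motion in $\R^{d'}$. Write $a=\sigma\sigma^T$. We ask when a skeleton $X(t_1),\dots,X(t_m)$ can be sampled without bias by an algorithm that sees the coefficients at finitely many points, and at what cost.

The acceptance-rejection sampler of Beskos and Roberts \cite{BR} and its refinements \cite{BPR,CH} require that \eqref{eq:SDE} can be transformed into an equation with constant diffusion matrix and gradient drift. This is rarely possible when $d\ge2$; see \cite{AS}. Rejection on path space has recently been analyzed in high dimension \cite{CCRZ}. It rests on Girsanov's theorem, so it needs a proposal with the same diffusion matrix as the target.

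Blanchet and Zhang \cite{BZ} gave the first generic multivariate algorithm. They assume that $\mu$ is $C^1$, that $\sigma$ is $C^3$, and that local Lipschitz constants and lower bounds for the density of $X(T)$ are known. They compute these constants for bounded, uniformly elliptic $C^3$ coefficients. Their algorithm terminates almost surely, but its expected running time is infinite.

The closest work to ours is that of Blanchet, Jin and Liu \cite{BJL}. They obtain expected cost $O(m+T)$ when $a$ is uniformly elliptic and $\mu,\sigma$ are bounded with bounded continuous first derivatives in time and space. They show that this order in $m$ and $T$ is optimal, and they also sample bridges. Their rejection constant contains the factor $(4/3)^{d/2}$.

The main contribution of this paper is a necessary and sufficient condition, Theorem~\ref{thm:main}. Consider the uniformly elliptic equations with bounded coefficients whose diffusion matrix has modulus of continuity $\omega$. For $d\ge2$, this class admits an exact algorithm if and only if
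\begin{equation}\label{eq:dini}
\int_0^1\frac{\omega(r)}{r}\,dr<\infty .
\end{equation}
There is no intermediate regime. Under \eqref{eq:dini} the cost is $O(m+T)$ with exponential tails, and the drift need not be continuous. For Lipschitz $a$, with the bounds on the coefficients fixed, we use $O(m+d^3T)$ evaluations on average. If \eqref{eq:dini} fails, even almost sure termination is impossible.

We then remove the global assumptions. Theorem~\ref{thm:general} covers every nonexplosive equation whose diffusion matrix is positive definite and locally Dini continuous, and bounds the cost by an integral along the path. For instance, all moments of the cost are finite when $\mu$ and $\sigma$ are Lipschitz, possibly unbounded, and $a$ is uniformly elliptic. Theorem~\ref{thm:degenerate} dispenses with ellipticity when the coefficients are smooth and satisfy H\"ormander's condition.

Like \cite{BJL}, we start from the parametrix method \cite{Friedman}, which writes a transition density as $K+KR+KR^2+\cdots$. Here $K$ is an approximate fundamental solution and $R$ is its defect. For the usual Gaussian $K$ the defect changes sign. The resulting estimators \cite{BKH,AKH} are therefore signed, and signs cannot be removed by any general device \cite{JT}. We replace the Gaussian by a compactly supported profile $(1-|\xi|^2/2b)_+^b$, where $b\to\infty$ at a rate dictated by $\omega$ as the time gap shrinks. This $K$ is a subsolution, so every term of the series is nonnegative and no Bernoulli factory is needed. Killing the process at a state-dependent rate makes the expansion local.

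Barriers of a similar shape are familiar from the work of Krylov and Safonov \cite{KS}. The role of Dini-type conditions in Gaussian density bounds is also well known; see \cite{DKL} and its references, and \cite{FK} for what can happen without them. Our impossibility proof uses radial coefficients of the kind introduced by Gilbarg and Serrin \cite{GS}.

The paper is arranged as follows. Section~\ref{sec:uniform} states the main theorem and proves its negative half. Section~\ref{sec:general} constructs the sampler under local assumptions. Section~\ref{sec:degenerate} treats degenerate equations, and Section~\ref{sec:conclusion} lists what remains open. Appendix~\ref{app:scale} verifies the local assumptions in the cases above, and Appendix~\ref{app:density} contains a numerical estimate needed in Section~\ref{sec:degenerate}.

\section{Exact Simulation of Uniformly Elliptic SDEs}\label{sec:uniform}

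We use the query model of \cite{BJL}, except that one query returns all components of the coefficients. An algorithm knows $x_0$, the times $0<t_1<\dots<t_m=T$, and the bounds that define a class of coefficients. It may \emph{query} a point $(t,x)$, chosen from earlier answers and random draws, and receives $\mu(t,x)$ and $a(t,x)$. Real arithmetic, square roots, exponentials, logarithms, and uniform and normal draws are exact and have unit cost.

The algorithm is \emph{exact} on the class if, for every member, it terminates almost surely and its output has the law of $(X(t_1),\dots,X(t_m))$. We write $N$ for the total number of queries, including those spent on rejected proposals. In this section and the next, $c$ and $C$ denote positive absolute constants that may change from line to line. In particular, they do not depend on $d$. The norm $\|\cdot\|$ is the operator norm.

\begin{definition}
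A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes only at $0$. For $0<\lambda<\Lambda$ and $M\ge0$, the class $\mathcal C=\mathcal C(\omega,\lambda,\Lambda,M)$ consists of the Borel coefficients on $[0,T]\times\R^d$ with
\[
\lambda I\preceq a\preceq\Lambda I,\qquad |\mu|\le M,\qquad
\|a(s,x)-a(t,y)\|\le\omega\big(|x-y|+|t-s|^{1/2}\big).
\]
\end{definition}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] If \eqref{eq:dini} holds, there is an exact algorithm on $\mathcal C$, and a number $h>0$ depending only on $d,\omega,\lambda,\Lambda,M$, such that
\[
\E N\le C(m+T/h),\qquad \Prob(N>x)\le2e^{-cx}\quad\text{for }x\ge C(m+T/h).
\]
If $\omega(r)=Lr^\alpha$ with $0<\alpha\le1$, one can take
\[
\frac1h\le C\left[\frac{dM^2}{\lambda}+(1+d\Lambda)\Big(\frac{CdL}{\alpha\lambda}\Big)^{2/\alpha}\right],
\]
and the expected total work is at most $Cd^3(m+T/h)$.
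\item[(ii)] If \eqref{eq:dini} fails and $d\ge2$, there is no exact algorithm for $X(T)$ on $\mathcal C$. More precisely, suppose that an algorithm with output $Y$ satisfies
\begin{equation}\label{eq:sound}
\Prob(\text{it terminates and }Y\in A)\le\Prob(X(T)\in A)\quad\text{for all Borel sets }A,
\end{equation}
for every smooth, time-independent member of $\mathcal C$ with $\mu=0$. Then it terminates with probability zero when $\mu=0$ and $a=\lambda I$. This remains true if computation is free and a query reveals all derivatives of $a$ and $\sigma=a^{1/2}$ at the queried point.
\end{enumerate}
\end{theorem}

Part (i) is deduced from Theorem~\ref{thm:general} in Appendix~\ref{app:scale}. The idea behind part (ii) is that a terminating run leaves a punctured neighborhood of its output unexamined. Without \eqref{eq:dini}, we can alter $a$ inside that neighborhood so as to keep the process away from the output.

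\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By rescaling time we may assume $\lambda=1$. Since the coefficients will not depend on time, we regard queries as points of $\R^d$.

\emph{Step 1: the perturbation.} Fix a nonzero smooth function $\chi$ with values in $[0,1]$ and compact support in $(1,2)$. For integers $j_0<j_1$, put $\rho=2^{-j_1}$, $\bar\rho=2^{1-j_0}$ and
\[
\theta(r)=c_0\sum_{j=j_0}^{j_1}\omega(2^{-j})\chi(2^jr),\qquad \Theta=\int_0^\infty\theta(r)\frac{dr}{r}.
\]
The summands have disjoint supports inside $(\rho,\bar\rho)$. We choose $c_0$, depending only on $\chi$, so that $\theta\le\omega/4$ and $r|\theta'(r)|\le\omega(r)/4$. Since \eqref{eq:dini} fails, $\sum_{j\ge0}\omega(2^{-j})=\infty$. Hence $\Theta\to\infty$ as $j_1\to\infty$ with $j_0$ fixed.

For $z\in\R^d$ define the smooth matrix field
\[
a_z(x)=I+\theta(|x-z|)(I-ee^T),\qquad e=\frac{x-z}{|x-z|}.
\]
At distance $r$ from $z$, its derivative in any unit direction has norm at most $|\theta'|+2\theta/r\le\omega(r)/r$. Consider two points at distance $l$ from each other. If one of them is at distance at least $2l$ from $z$, the segment joining them stays at distance at least $l$ from $z$. As $\omega(r)/r$ is nonincreasing, the two values of $a_z$ differ by at most $\omega(l)$. Otherwise $\|a_z-I\|\le\omega(2l)/4\le\omega(l)/2$ at both points, with the same conclusion. So $(0,a_z)\in\mathcal C$ whenever $\omega(\bar\rho)\le\Lambda-1$.

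\emph{Step 2: the perturbed process avoids $z$.} Let $X^z$ be the corresponding diffusion, and suppose $r_0=|x_0-z|\ge2\bar\rho$. By It\^o's formula, $|X^z-z|$ is a diffusion on $(0,\infty)$ with generator
\[
\frac12\frac{d^2}{dr^2}+\frac{(d-1)(1+\theta(r))}{2r}\frac{d}{dr}.
\]
It does not reach $0$, because $X^z$ is a Brownian motion near $z$ and $d\ge2$. Its transition function is symmetric with respect to its speed measure \cite[Section 4.11]{IM}, which is proportional to
\[
\mathfrak m(dr)=r^{d-1}\exp\Big(-(d-1)\int_r^\infty\theta(s)\frac{ds}{s}\Big)dr .
\]
Let $f(r)$ be the probability that this diffusion, started at $r$, lies in $(0,\rho]$ at time $T$. Symmetry gives $\int f\,d\mathfrak m\le\mathfrak m((0,\rho])$. Also $f$ is nonincreasing, since two copies can be run together once they meet. Therefore
\begin{equation}\label{eq:avoid}
\Prob(|X^z(T)-z|\le\rho)=f(r_0)\le\frac{\mathfrak m((0,\rho])}{\mathfrak m((0,r_0])}
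\le\frac{\rho^de^{-(d-1)\Theta}}{r_0^d-\bar\rho^{\,d}}\le2\Big(\frac{\rho}{r_0}\Big)^de^{-(d-1)\Theta}.
\end{equation}

\emph{Step 3: the algorithm does not see the perturbation.} Run the algorithm with $a=I$. For $0<\gamma<1$, let $G_\gamma$ be the event that it terminates and that every queried point other than $Y$ is at distance more than $\gamma$ from $Y$. A terminating run makes finitely many queries, so $G_\gamma$ increases to the event of termination as $\gamma\downarrow0$.

Let $S_\gamma=\{y:\gamma\le|y-x_0|\le1/\gamma\}$. Fix $j_0$ with $\bar\rho\le\gamma/2$ and $\omega(\bar\rho)\le\Lambda-1$, and let $z\in S_\gamma$. On $G_\gamma\cap\{|Y-z|\le\rho\}$, each queried point either equals $Y$ or is at distance more than $\gamma-\rho\ge\bar\rho$ from $z$. In both cases it lies outside the support of $a_z-I$. On this event, the run with input $a_z$ and the same random draws is therefore identical. By \eqref{eq:sound} and \eqref{eq:avoid},
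\[
\Prob(G_\gamma,\ |Y-z|\le\rho)\le2(\rho/\gamma)^de^{-(d-1)\Theta}.
\]
The set $S_\gamma$ is covered by $O(\rho^{-d})$ such balls, with a constant depending only on $\gamma$ and $d$. Letting $j_1\to\infty$ gives $\Prob(G_\gamma,Y\in S_\gamma)=0$. Now let $\gamma\downarrow0$. Since \eqref{eq:sound} also excludes the output $x_0$, termination has probability zero.
\end{proof}

\section{Exact Simulation for General Elliptic SDEs}\label{sec:general}

Let $Q=[0,T]\times D$, with typical points $z=(s,x)$ and $z'=(t,y)$. Let $\cL=\frac12\tr(a\nabla^2)+\mu\cdot\nabla$.

\begin{assumption}\label{ass:basic}
On $Q$, the matrix $a$ is continuous and positive definite, and $\mu$ is Borel and locally bounded. From every starting point in $Q$, the solution almost surely neither leaves $D$ nor explodes by time $T$.
\end{assumption}

Under the first sentence of this assumption, \eqref{eq:SDE} has a weak solution up to its exit time that is unique in law and strong Markov \cite[Chapters 7 and 10]{SV}. We describe the regularity of the coefficients by a normalized Dini modulus and a local time scale.

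\begin{definition}
A \emph{gauge} is a modulus $\vartheta$ that is $C^1$ on $(0,\infty)$ and satisfies $\vartheta(\rho)\ge\rho/4$ on $[0,1]$ and $\int_0^1\vartheta(\rho)\,d\rho/\rho=1/2$. We put $\eta(r)=\vartheta(\sqrt r)/r$ for $0<r\le1$, and $\eta(r)=\eta(1)$ for $r>1$.
\end{definition}

The restriction of $\eta$ to $(0,1]$ is a probability density, whose distribution function we call $F$. Concavity and monotonicity of $\vartheta$ give $\vartheta(1)\le1/2$ and
\begin{equation}\label{eq:eta}
\eta\text{ is nonincreasing},\qquad \eta(r/2)\le2\eta(r),\qquad \eta(r)\ge\frac{1}{4\sqrt{\min(r,1)}}.
\end{equation}

The construction uses an integer $k\ge2$ and a number $0<\eps\le\min(1/k,1/100)$. Both are absolute constants, fixed in Lemma~\ref{lem:dom}. Up to the end of the proof of that lemma, the constants $C$ do not depend on them.

\begin{assumption}\label{ass:scale}
We know a gauge $\vartheta$ and a continuous function $h:Q\to(0,\infty)$ with the following property. For $z'=(t,y)\in Q$, write $h'=h(z')$ and $S=a(z')^{-1/2}$. The cylinder
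\[
\mathcal N(z')=\big\{(s,x):\ \max(0,t-h')\le s\le t,\ \ |S(x-y)|\le3d\sqrt{h'/\eps}\,\big\}
\]
lies in $Q$, and every $z=(s,x)\in\mathcal N(z')$ satisfies
\begin{align}
\|Sa(z)S-I\|&\le\frac\eps d\,\vartheta(\rho),\qquad\text{where }\rho=\max\left\{\sqrt{\frac{t-s}{h'}},\frac{|S(x-y)|}{\sqrt{dh'}}\right\},\label{eq:Ha}\\
|S\mu(z)|&\le\frac{\eps}{4\sqrt{dh'}},\label{eq:Hb}\\
|h(z)-h'|&\le\eps h'.\label{eq:Hc}
\end{align}
\end{assumption}

The objects $D$, $h$ and $\vartheta$ describe the class, not the individual equation. We count membership in $D$, evaluations of $h,\vartheta,\vartheta',F$, and draws from $F$ as elementary operations. For H\"older coefficients no new operation on the gauge is needed, since we use
\begin{equation}\label{eq:holder}
\vartheta(\rho)=\frac{\rho+\alpha\rho^\alpha}{4},\qquad F(r)=\frac{r^{1/2}+r^{\alpha/2}}{2}.
\end{equation}

The outline of the algorithm is as follows. Given the path of $X$, let a Poisson clock ring at rate $\kappa(t,X(t))$, where
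\[
\kappa=(k-1)/h .
\]
For the process started at $z=(s,x)$ with $s<T$, let $\tau$ be the first ring, and let $\nu_z$ be the law of $(\tau\wedge T,X(\tau\wedge T))$. We will sample $\nu_z$ at a cost that does not depend on $z$, and iterate.

\begin{algorithm}[ht]
\caption{Exact Simulation of a Skeleton}\label{alg:main}
\begin{algorithmic}[1]
\State $(s,x)\gets(0,x_0)$.
\For{$i=1,\dots,m$}
\While{$s<t_i$}
\State Replace $(s,x)$ by a sample of $\nu_{(s,x)}$, using Algorithm \ref{alg:step} with horizon $t_i$ in place of $T$.
\EndWhile
\State \textbf{Output} $x$ as the sample of $X(t_i)$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:general}
Under Assumptions \ref{ass:basic} and \ref{ass:scale}, Algorithm \ref{alg:main} is exact. For every integer $j\ge1$,
\[
\E N^j\le C_j\left(m^j+\E\Big[\Big(\int_0^T\frac{dt}{h(t,X(t))}\Big)^j\Big]\right),
\]
where $C_j$ depends only on $j$. If $h$ is constant, then $\Prob(N>x)\le2e^{-cx}$ for $x\ge C(m+T/h)$. The same bounds hold for the total work divided by $d^3$.
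\end{theorem}

The next corollary, proved in Appendix~\ref{app:scale}, shows that Assumption~\ref{ass:scale} restricts neither growth nor degeneracy at the boundary. We write $\br y=(1+|y|^2)^{1/2}$.

\begin{corollary}\label{cor:local}
Suppose that Assumption \ref{ass:basic} holds.
\begin{enumerate}
\item[(i)] If on each compact subset of $Q$ the matrix $a$ has a modulus satisfying \eqref{eq:dini}, then there is an exact algorithm. It depends only on these moduli and on local bounds for $a$, $a^{-1}$ and $\mu$.
\item[(ii)] Let $D=\R^d$ and $\Upsilon(y)=A\br y^\beta$, with known $A\ge1$, $\beta\ge0$ and $\alpha\in(0,1]$. Suppose that $\|a(t,y)\|$, $\|a(t,y)^{-1}\|$ and $|\mu(t,y)|$ are at most $\Upsilon(y)$, and that
\[
\|a(s,x)-a(t,y)\|\le\Upsilon(y)\big(|x-y|+|t-s|^{1/2}\big)^\alpha\quad\text{for }|x-y|\le1 .
\]
Then there is an exact algorithm whose work has a finite $j$th moment whenever $\sup_{t\le T}\E|X(t)|^{j\beta(1+4/\alpha)}<\infty$.
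\end{enumerate}
\end{corollary}

The rest of this section proves Theorem~\ref{thm:general}. Section~\ref{sec:K} constructs the kernel $K$. Section~\ref{sec:pi} compares $K$ and its defect with a proposal. Section~\ref{sec:nu} samples $\nu_z$ and bounds the cost.

\subsection{A Nonnegative Parametrix}\label{sec:K}

For $z,z'\in Q$ with $0<t-s<h'$, set
\begin{gather*}
u=t-s,\qquad r=\frac u{h'},\qquad \delta=\frac\eps d\vartheta(\sqrt r),\qquad b=\frac d\delta,\\
\xi=\frac{S(x-y)}{\sqrt u},\qquad q=|\xi|^2,\qquad \phi=\Big(1-\frac q{2b}\Big)_+,\qquad G=(2\pi u)^{-d/2}\det S .
\end{gather*}
Note that $d\delta=\eps r\eta(r)\le\eps/2$ and $b\ge200$. With $\gamma=10^4$, define
\begin{equation}\label{eq:K}
K(z,z')=(1-r)^k\,e^{-\gamma\eps F(r)}\,G\,\phi^b .
\end{equation}
For all other pairs let $K=0$. On $\{s<t\}$, the kernel is $C^1$ in $s$ and $C^2$ in $x$, with derivatives that are jointly continuous in $(z,z')$ and vanish wherever $K$ does. Its defect is
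\[
R(z,z')=(\partial_s+\cL-\kappa(z))K(z,z')\quad\text{for }s<t,
\]
where the operator acts on $z$. We put $R=0$ for $s\ge t$.

Suppose $K(z,z')>0$. Then $|S(x-y)|^2<2bu=2d^2h'r/(\eps\vartheta(\sqrt r))\le8d^2h'/\eps$, so $z\in\mathcal N(z')$. Put
\[
E=Sa(z)S-I,\qquad \hat\mu=\sqrt u\,S\mu(z).
\]
In \eqref{eq:Ha} we have $\rho=\sqrt r\max(1,\sqrt{q/d})$, and $q/d<2/\delta$. Concavity of $\vartheta$, together with \eqref{eq:Hb} and $\vartheta(\sqrt r)\ge\sqrt r/4$, gives
\begin{equation}\label{eq:E}
\|E\|\le\delta\max\big(1,\sqrt{q/d}\big)\le\sqrt{2\delta}\le\frac1{10},\qquad |\hat\mu|\le\delta\sqrt d .
\end{equation}

\begin{lemma}\label{lem:sub}
Where $K>0$, with $v=q/(d\phi)$,
\[
0\le R\le\frac{K}{h'}\left[\frac{2+kr}{1-r}+C\eps\,\eta(r)(1+v^2)\right].
\]
\end{lemma}

\begin{proof}
We have $1/\phi=1+\delta v/2$ and
\[
\nabla_\xi\phi^b=-\phi^{b-1}\xi,\qquad \nabla^2_\xi\phi^b=(1-1/b)\phi^{b-2}\xi\xi^T-\phi^{b-1}I .
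\]
Differentiating \eqref{eq:K}, with $\partial_s=-\partial_u$, yields
\begin{equation}\label{eq:R}
\frac{uR}{K}=\Big(\frac{kr}{1-r}-u\kappa(z)\Big)+\gamma d\delta+J+H,
\end{equation}
where
\begin{align*}
J&=-r\frac{db}{dr}\Big(\frac{\delta v}2-\log\Big(1+\frac{\delta v}2\Big)\Big),\\
H&=\frac d2-\frac q{2\phi}+\Big(1-\frac1b\Big)\frac{q+\xi^TE\xi}{2\phi^2}-\frac{d+\tr E}{2\phi}-\frac{\hat\mu\cdot\xi}{\phi}.
\end{align*}

By \eqref{eq:Hc} and $\eps\le1/k$, we have $(k-2)r\le u\kappa(z)\le kr$. So the first bracket in \eqref{eq:R} lies between $0$ and $r(2+kr)/(1-r)$. By concavity,
\[
-\frac rb\frac{db}{dr}=\frac{\sqrt r\,\vartheta'(\sqrt r)}{2\vartheta(\sqrt r)}\in[0,1/2],
\qquad\text{so}\qquad 0\le J\le\frac{d\delta v^2}{16}.
\]

To estimate $H$, define $e_1$ by $(1-1/b)(q+\xi^TE\xi)=(1+e_1)q$, with $e_1=0$ if $q=0$, and let $e_2=\tr E/d$. Substituting $q/\phi=dv$ and $1/\phi=1+\delta v/2$, we obtain
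\begin{equation}\label{eq:H}
\frac{2H}{d}=(1+e_1)\frac{\delta v^2}{2}+e_1v-e_2-(1+e_2)\frac{\delta v}{2}-\frac{2\hat\mu\cdot\xi}{d\phi}.
\end{equation}
Let $\psi=\max(1,\sqrt v)$. Since $q/d\le v$, \eqref{eq:E} shows that $|e_1|\le\|E\|+1/b\le\min(2\delta\psi,1/2)$, that $|e_2|\le\min(\delta\psi,1/2)$, and that
\[
\frac{2|\hat\mu\cdot\xi|}{d\phi}\le2\delta\sqrt{v(1+\delta v/2)}\le3\delta\psi^2 .
\]
The last four terms of \eqref{eq:H} therefore have total absolute value at most $7\delta\psi^3$, and
\[
\frac{v^2}{8}-\frac72\psi^3\le\frac{H}{d\delta}\le\frac{3v^2}{8}+\frac72\psi^3 .
\]
The left side is smallest at $\psi=21$, where it exceeds $-10^4=-\gamma$. Thus $0\le\gamma d\delta+J+H\le Cd\delta(1+v^2)$. Since $d\delta=\eps r\eta(r)$ and $u=rh'$, the lemma follows.
\end{proof}

Formula \eqref{eq:R} also shows that $R(z,z')$ can be computed in $O(d^3)$ operations from one query at each of $z$ and $z'$. Indeed $q$, $\xi^TE\xi$, $\tr E$, $\hat\mu\cdot\xi$ and $\det S$ involve only the inverse and determinant of $a(z')$.

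\subsection{Comparison with a Gaussian Proposal}\label{sec:pi}

For $s<t$, let $g(z,z')$ be the density at $y$ of the normal law with mean $x$ and covariance $(1+1/d)(t-s)a(z)$. Write
\[
\zeta=\frac{t-s}{2h(z)},\qquad \zeta_T=\frac{T-s}{2h(z)},\qquad \iota=k^{-1/2}+\eps .
\]

\begin{lemma}\label{lem:gauss}
The kernels $K$ and $R$ vanish unless $0<\zeta<1$ and $1/2\le h(z)/h'\le2$. Moreover,
\[
K\le Cg,\qquad R\le C\iota\,\frac{\eta(\zeta)}{h(z)}\,g .
\]
\end{lemma}

\begin{proof}
Where $K>0$, \eqref{eq:Hc} gives $1/2\le h(z)/h'\le2$ and $\zeta\le r<1$. Put $\chi=q/d$. By \eqref{eq:E},
\begin{align*}
\log\frac Gg&=\frac d2\log\Big(1+\frac1d\Big)+\frac12\log\det(I+E)+\frac{\xi^T(I+E)^{-1}\xi}{2(1+1/d)}\\
&\le\frac12+\frac q2-\frac\chi4+d\delta\Big(\frac12+\chi\Big)\max(1,\sqrt\chi).
\end{align*}
On the other hand,
\[
(b-2)\log\phi\le-(b-2)\Big(\frac q{2b}+\frac{q^2}{8b^2}\Big)\le-\frac q2+\delta\chi-\frac{d\delta\chi^2}{16}.
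\]
The function $(1/2+\chi)\max(1,\sqrt\chi)-\chi^2/16$ is bounded above, and $d\delta\le1/200$. Adding the two inequalities gives $G\phi^{b-2}\le Ce^{-\chi/8}g$. Since $v=\chi/\phi$,
\[
G\phi^b(1+v^2)\le G\phi^{b-2}(1+\chi^2)\le Cg .
\]
This bounds $K$. For $R$, combine it with Lemma~\ref{lem:sub}, with $\eta(r)\le\eta(\zeta)$, and with
\[
(1-r)^{k-1}(2+kr)\le C(kr)^{-1/2}\le Ck^{-1/2}\eta(r).\qedhere
\]
\end{proof}

A \emph{proposal from $z=(s,x)$} is generated as follows. Draw $Z$ from $F$, and choose $t$ uniformly from the three values
\[
T,\qquad s+2h(z)Z,\qquad T-2h(z)Z .
\]
If $s<t\le T$, draw $y$ from $g(z;t,\cdot)$. The proposal fails if $t\notin(s,T]$ or $y\notin D$.

Let $dz'$ denote the measure on $Q$ that equals $dt\,dy$ on $\{t<T\}$ and $dy$ on $\{t=T\}$. With $\eta_0=\eta\mathbf 1_{(0,1]}$, the proposal has the subprobability density
\[
\pi(z,z')=\frac{\eta_0(\zeta)+\eta_0(\zeta_T-\zeta)}{6h(z)}\,g(z,z')\quad(t<T),\qquad
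\pi(z,z')=\frac{g(z,z')}3\quad(t=T).
\]
We also need two weights. For $s<T$ let $w(z)=\kappa(z)$ and $V(z)=4\kappa(z)\eta(\zeta_T)$. For $s=T$ let $w(z)=V(z)=1$. By \eqref{eq:eta}, $w\le V$.

\begin{lemma}\label{lem:dom}
There are absolute constants $k$, $\eps$ and $C_0\ge1$ such that, for $s<t\le T$,
\begin{equation}\label{eq:dom}
K(z,z')V(z')\le C_0\pi(z,z'),\qquad 2R(z,z')V(z')\le V(z)\pi(z,z'),
\end{equation}
and
\begin{equation}\label{eq:contract}
\int_{\{t<T\}}R(z,z')\kappa(z')\,dz'\le\frac{\kappa(z)}2 .
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:dom} we may assume $K(z,z')>0$. If $t=T$, then $\zeta=\zeta_T$ and $V(z')=1$. Lemma~\ref{lem:gauss} gives $K\le C\pi$ and $R\le C\iota V(z)\pi$.

Now let $t<T$. Since $\zeta<1$ and $1/2\le h(z)/h'\le2$, \eqref{eq:eta} gives
\[
\pi(z,z')\ge\frac{\eta(\zeta)+\eta(\zeta_T-\zeta)}{12h(z)}\,g,\qquad V(z')\le16\kappa(z)\eta(\zeta_T-\zeta).
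\]
Hence $KV(z')\le Ck\pi$. One of $\zeta$ and $\zeta_T-\zeta$ is at least $\zeta_T/2$, so
\[
\eta(\zeta)\,\eta(\zeta_T-\zeta)\le2\eta(\zeta_T)\big(\eta(\zeta)+\eta(\zeta_T-\zeta)\big).
\]
Hence $RV(z')\le C\iota V(z)\pi$.

Finally, Lemma~\ref{lem:gauss} bounds the integral in \eqref{eq:contract} by $C\iota\kappa(z)\int_0^1\eta=C\iota\kappa(z)$. Choose $k$ large and then $\eps$ small, so that $C\iota\le1/2$ in each of these bounds.
\end{proof}

\subsection{Sampling of $\nu_z$}\label{sec:nu}

We compose kernels by $(AB)(z,z')=\int_{[0,T)\times D}A(z,z'')B(z'',z')\,dz''$.

\begin{lemma}\label{lem:series}
For $s<T$, we have $\displaystyle\nu_z(dz')=w(z')\sum_{n\ge0}(KR^n)(z,z')\,dz'$.
\end{lemma}

\begin{proof}
Start $X$ at $z$, and let $e(t)=\exp(-\int_s^t\kappa(t',X(t'))\,dt')$. Fix $t\in(s,T]$ and a continuous $f\ge0$ with compact support in $D$. Put $\Phi(z'')=\int K(z'';t,y)f(y)\,dy$.

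This function is $C^{1,2}$ on $[0,t)\times D$. It vanishes for spatial arguments outside a compact subset of $D$, by Assumption~\ref{ass:scale} and the continuity of $a$ and $h$. It is bounded because $K\le Cg$.

We claim that $\Phi(t',x')\to f(x'')$ as $t'\uparrow t$ and $x'\to x''\in D$. Substitute $y=x'+\sqrt{t-t'}\,y'$. For fixed $y'$ we have $r\to0$ and $b\to\infty$, so the rescaled kernel converges to the centered normal density with covariance $a(t,x'')$. The bound $K\le Cg$ justifies dominated convergence, which proves the claim.

Apply It\^o's formula to $e(t')\Phi(t',X(t'))$, take expectations, and let $t'\uparrow t$. Since $R\ge0$, monotone convergence gives
\[
\E[e(t)f(X(t))]=\int p(z;t,y)f(y)\,dy,
\]
where
\[
p(z,z')=K(z,z')+\E\int_s^te(t')R\big((t',X(t')),z'\big)\,dt' .
\]
Thus $p(z;t,\cdot)$ is a density of the killed process at every time $t\in(s,T]$. Consequently $\nu_z(dz')=w(z')p(z,z')\,dz'$, and the definition of $p$ reads $p=K+pR$.

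Iterating gives $p=\sum_{n<j}KR^n+pR^j$. By \eqref{eq:contract},
\[
\int_{\{t<T\}}(pR^j)(z,z')\kappa(z')\,dz'\le2^{-j}\int_{\{t<T\}}p(z,z')\kappa(z')\,dz'\le2^{-j}.
\]
So $p=\sum_nKR^n$ almost everywhere on $\{t<T\}$. Substituting this into $p=K+pR$ gives the same identity on $\{t=T\}$.
\end{proof}

\begin{algorithm}[ht]
\caption{Simulation of $\nu_z$}\label{alg:step}
\begin{algorithmic}[1]
\Repeat
\State Draw $n\ge0$ with probability $2^{-n-1}$, and set $z_0\gets z$.
\State For $i=0,\dots,n$, generate a proposal $z_{i+1}$ from $z_i$. If one fails, reject the trial.
\State Otherwise accept the trial with probability
\[
A=\frac{2^n\,w(z_{n+1})\,K(z_0,z_1)\prod_{i=1}^nR(z_i,z_{i+1})}{C_0\prod_{i=0}^n\pi(z_i,z_{i+1})}.
\]
\Until{a trial is accepted.}
\State \textbf{Output} $z_{n+1}$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:step}
Each trial of Algorithm \ref{alg:step} is accepted with probability $p_0=1/(2C_0)$, and the output has law $\nu_z$.
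\end{lemma}

\begin{proof}
We can write
\[
A=\frac{K(z_0,z_1)V(z_1)}{C_0\pi(z_0,z_1)}\cdot\prod_{i=1}^n\frac{2R(z_i,z_{i+1})V(z_{i+1})}{V(z_i)\pi(z_i,z_{i+1})}\cdot\frac{w(z_{n+1})}{V(z_{n+1})}.
\]
Every factor lies in $[0,1]$, by Lemma~\ref{lem:sub}, \eqref{eq:dom} and $w\le V$. By \eqref{eq:dom}, $\pi$ is positive wherever $K$ or $R$ is. So the probability that a trial is accepted with $z_{n+1}\in dz'$ is
\[
\sum_{n\ge0}2^{-n-1}\frac{2^n}{C_0}(KR^n)(z,z')w(z')\,dz'=\frac{\nu_z(dz')}{2C_0},
\]
by Lemma~\ref{lem:series}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The assumptions remain valid when $T$ is replaced by $t_i$. By Lemma~\ref{lem:step} and the strong Markov property, the successive states of Algorithm~\ref{alg:main} are distributed as the points $(t,X(t))$, where $t$ runs through the rings of the clock and the times $t_1,\dots,t_m$.

Hence the number $B$ of calls to Algorithm~\ref{alg:step} is distributed as $m$ plus a variable that, given $X$, is Poisson with mean $(k-1)\int_0^Tdt/h(t,X(t))$. This integral is finite almost surely, because the path is a compact subset of $Q$. So the algorithm terminates and is exact.

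Charge $n+2$ units to a trial, so that each unit covers one query and $O(d^3)$ operations. Choose an absolute $c_1>0$ with $\E e^{c_1(n+2)}\le1+p_0/2$. Then $\E[e^{c_1(n+2)};\text{rejection}]\le1-p_0/2$. Summing over the number of rejections, the charge $U$ of one call satisfies $\E e^{c_1U}\le C_1:=1+2/p_0$, whatever its starting point.

By successive conditioning and Markov's inequality, the total charge $\bar N\ge N$ satisfies $\Prob(\bar N>x)\le\Prob(B>l)+C_1^le^{-c_1x}$ for every integer $l\ge0$. Taking $l=\lfloor cx\rfloor$ with $c$ small gives
\[
\Prob(\bar N>x)\le\Prob(B>cx)+e^{-c_1x/2}.
\]
The stated bounds now follow from the moments and the moment generating function of the Poisson law.
\end{proof}

\section{Exact Simulation for Degenerate SDEs}\label{sec:degenerate}

We now drop ellipticity. In this section $D=\R^d$, the coefficients do not depend on time, and a query returns $\mu$ and $\sigma$. Constants denoted by $B$ may depend on all the parameters of the problem.

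\begin{assumption}\label{ass:smooth}
The coefficients $\mu$ and $\sigma$ are smooth, and their derivatives of each order at least one are bounded.
\end{assumption}

\begin{condition}\label{cond:density}
The law of $X(T)$ has a density $p$ in the Schwartz class.
\end{condition}

Under Assumption~\ref{ass:smooth}, Condition~\ref{cond:density} follows from H\"ormander's condition at $x_0$. This requires that $\R^d$ be spanned at $x_0$ by the columns of $\sigma$ and the iterated Lie brackets formed from these columns and the Stratonovich drift. See \cite[Theorem 2.3.3 and its proof, and Proposition 2.1.5]{Nualart}. As in \cite{BZ}, the algorithm is given some bounds on $p$. It needs no lower bound.

\begin{theorem}\label{thm:degenerate}
Suppose that Assumption \ref{ass:smooth} and Condition \ref{cond:density} hold, and let $j\ge1$. There is an exact algorithm for $X(T)$ whose total work has a finite $j$th moment. Besides its queries, it uses only bounds on finitely many derivatives of $\mu$ and $\sigma$ and on finitely many Schwartz seminorms of $p$.
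\end{theorem}

The proof combines Devroye's series method \cite[Section IV.5]{Devroye} with the following lemma, proved in Appendix~\ref{app:density}. The point of the lemma is that the exponent in the cost does not depend on $r$.

\begin{lemma}\label{lem:density}
For every integer $r\ge d$, there are a constant $B_r$, depending only on such bounds and on $r,d,d',T,x_0,\mu(0),\sigma(0)$, and a deterministic procedure with the following property. Given $y\in\R^d$ and an integer $n\ge1$, it returns $p_n(y)$ with $|p_n(y)-p(y)|\le B_rn^{-r}$, using at most $B_rn^{12(d+1)}$ queries and operations.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:degenerate}]
Let $g$ be the product of $d$ standard Cauchy densities, and choose $B_0$ with $p\le B_0g$. Fix an integer $r>24j(d+1)$, so that $\theta=12j(d+1)/r<1/2$.

In one trial, draw $Y$ from $g$ and $U$ uniformly from $(0,1)$. Compute $p_n(Y)$ for $n=1,2,4,\dots$ until $|p_n(Y)-B_0Ug(Y)|>B_rn^{-r}$. Accept $Y$ if $p_n(Y)>B_0Ug(Y)$. This happens precisely when $p(Y)>B_0Ug(Y)$. So a trial is accepted with probability $1/B_0$, and the first accepted value has density $p$.

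Let $\Gamma=|p(Y)-B_0Ug(Y)|$. The trial ends as soon as $2B_rn^{-r}<\Gamma$, so the $j$th power of its work is at most $B(1+\Gamma^{-\theta})$. Integrating first over $U$,
\[
\E\Gamma^{-\theta}\le\frac{2B_0^{-\theta}}{1-\theta}\int g(y)^{1-\theta}dy<\infty .
\]
The work of the $i$th trial is independent of the event that this trial takes place, and the probability of that event decays geometrically. Minkowski's inequality completes the proof.
\end{proof}

\begin{remark}
Smoothness alone is not enough. Take $\sigma=0$ and a constant $\mu\ne0$. A terminating run misses one of countably many small balls centered on the open segment from $x_0$ to $x_0+T\mu$. So some fixed such ball is missed with positive probability. A smooth slowing of the drift inside that ball changes $X(T)$, yet the algorithm still returns $x_0+T\mu$ with positive probability.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

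For multivariate elliptic diffusions, Dini continuity of the diffusion matrix is the dividing line for exact simulation. On one side, the cost has exponential tails when the bounds on the coefficients are global, and local bounds already give almost sure termination. On the other side, no algorithm exists. The following problems are not settled here.

$\bullet$ \textbf{Problem 1:} The absolute constants in Section~\ref{sec:general} are very large, and a practical implementation would require sharpening them. We also do not know whether the factor $d^3$ in the number of queries is optimal for Lipschitz $a$.

$\bullet$ \textbf{Problem 2:} Theorem~\ref{thm:main}(ii) concerns continuity in space for $d\ge2$. We do not know whether $a$ may be merely measurable in time. We have not treated the bridges of \cite{BJL} under our weaker assumptions.

$\bullet$ \textbf{Problem 3:} Theorem~\ref{thm:degenerate} uses many derivatives. The theorem of \cite{BZ} also allows degenerate equations with only $\mu\in C^1$ and $\sigma\in C^3$, given bounds on the density. We do not know whether finite expected cost is attainable for these.

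\appendix

\section{Construction of the Time Scale}\label{app:scale}

A modulus $\omega$ can be replaced by $\int_1^2\omega(sr)\,ds$, which is a modulus, is $C^1$ on $(0,\infty)$, and lies between $\omega$ and $2\omega$. So we may assume that our moduli are $C^1$. Put $\Omega(\ell)=\int_0^\ell\omega(r)\,dr/r$. By concavity, $\omega(\ell)\le\Omega(\ell)$.

We use the following criterion three times. Suppose that $\lambda I\preceq a(z')\preceq\Lambda I$. Suppose also that $|\mu(z)|\le M$ and $\|a(z)-a(z')\|\le\omega(|x-y|+\sqrt{t-s})$ for $z\in\mathcal N(z')$. Then \eqref{eq:Ha} and \eqref{eq:Hb} hold at $z'$ provided that, for some $\ell>0$,
\begin{equation}\label{eq:crit}
\omega(\ell\rho)\le\frac{\eps\lambda}{d}\vartheta(\rho)\ \text{ for all }\rho\ge0,\qquad
h'\le\min\left\{\frac{\ell^2}{(1+\sqrt{d\Lambda})^2},\ \frac{\eps^2\lambda}{16dM^2}\right\}.
\end{equation}
Indeed, $\|S\|^2\le1/\lambda$, and with $\rho$ as in \eqref{eq:Ha} we have $|x-y|+\sqrt{t-s}\le(1+\sqrt{d\Lambda})\sqrt{h'}\rho\le\ell\rho$. Note also that the spatial radius of $\mathcal N(z')$ is at most $3d\sqrt{\Lambda h'/\eps}$.

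\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By \eqref{eq:dini}, we can choose $\ell$ with $\Omega(\ell)\le\eps\lambda/(4d)$. Then
\[
\vartheta(\rho)=\frac\rho4+\frac{\omega(\ell\rho)}{4\Omega(\ell)}
\]
is a gauge that satisfies the first part of \eqref{eq:crit}. Let $h$ be the constant on the right of the second part. Then \eqref{eq:Hc} is trivial, Assumption~\ref{ass:basic} holds because the coefficients are bounded, and Theorem~\ref{thm:general} applies. For $\omega(r)=Lr^\alpha$, the gauge is \eqref{eq:holder} and we can take $\ell=(\alpha\eps\lambda/(4dL))^{1/\alpha}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
(i) Let $D_n=\{x\in D:|x|\le n,\ \operatorname{dist}(x,D^c)\ge1/n\}$ for $n\ge1$, and $D_n=\emptyset$ for $n\le0$. Let $\omega_n,\lambda_n,\Lambda_n,M_n$ be the modulus and the bounds on $[0,T]\times D_{n+1}$. Choose $\ell_n$ with $\Omega_n(\ell_n)\le2^{-n}\eps\lambda_n/(4d)$, and put
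\[
\vartheta(\rho)=\frac\rho4+\sum_{n\ge1}2^{-n}\frac{\omega_n(\ell_n\rho)}{4\Omega_n(\ell_n)},\qquad
\sqrt{h(x)}=\sum_{j\ge1}c_j\min\{1,\operatorname{dist}(x,D_j^c)\},
\]
with constants $c_j>0$ to be chosen. Each ratio $\omega_n(\ell_n\rho)/\Omega_n(\ell_n)$ is at most $\max(1,\rho)$, and its derivative is at most $\max(1,1/\rho)$. So $\vartheta$ is a gauge, and it satisfies the first part of \eqref{eq:crit} for every $n$.

Let $y\in D_n\setminus D_{n-1}$, and write $\bar c_n=\sum_{j\ge\max(1,n-1)}c_j$. Then $0<\sqrt{h(y)}\le\bar c_n$. If $\bar c_n$ is small enough, the second part of \eqref{eq:crit} holds and the spatial part of $\mathcal N(z')$ lies in $D_{n+1}\setminus D_{n-2}$. On that set,
\[
\big|\sqrt{h(x)}-\sqrt{h(y)}\big|\le\bar c_n|x-y|\le3d\,\bar c_n\sqrt{\Lambda_n/\eps}\,\sqrt{h(y)},
\]
which gives \eqref{eq:Hc} for small $\bar c_n$. Each $n$ thus imposes only a positive upper bound on $\bar c_n$. All these bounds are met if $c_j$ decreases fast enough.

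(ii) Use the gauge \eqref{eq:holder} and $h(y)=c_*\Upsilon(y)^{-1-4/\alpha}$. The radius of $\mathcal N(z')$ is at most $3d\sqrt{c_*/\eps}$, and $\log\Upsilon$ is Lipschitz. So for small $c_*$ this radius is at most one, \eqref{eq:Hc} holds, and $|\mu|\le2\Upsilon(y)$ on $\mathcal N(z')$.

Write $\Upsilon=\Upsilon(y)$. For small $c_*$, the criterion \eqref{eq:crit} holds with $\lambda=1/\Upsilon$, $\Lambda=\Upsilon$, $M=2\Upsilon$, $\omega(r)=\Upsilon r^\alpha$ and $\ell^\alpha=\alpha\eps/(4d\Upsilon^2)$. The moment bound follows from Theorem~\ref{thm:general} and Jensen's inequality.
\end{proof}

\section{Computation of the Density}\label{app:density}

We prove Lemma~\ref{lem:density} by combining the error expansion of Talay and Tubaro \cite{TT} with the recombination of Litterer and Lyons \cite{LL}. We include the details because the dependence on the test function matters.

\begin{proof}[Proof of Lemma \ref{lem:density}]
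\emph{Step 1: norms.} For integers $0\le g\le4r$, put
\[
[f]_g=\max_{|\alpha|\le4r-g}\ \sup_x\frac{|\partial^\alpha f(x)|}{\br x^g}.
\]
This is nonincreasing in $g$. Let $P_t$ be the semigroup of $X$. For the solution started at $x$, the moment of $\br{X(t)}$ of order $g$ is $O(\br x^g)$. The derivatives of the flow have moments of all orders that are bounded uniformly in $x$ and $t\le T$ \cite[Section 4.6]{Kunita}. Differentiating under the expectation gives $[P_tf]_g\le B[f]_g$.

For $0<\Delta\le T$, let $\mathcal E_\Delta f(x)=\E f(x+\mu(x)\Delta+\sigma(x)\sqrt\Delta\,\xi)$, where $\xi$ is uniform on $\{-1,1\}^{d'}$. This is an even function of $\sqrt\Delta$. For $g+2l+2\le4r$, Taylor's formula in that variable gives
\begin{equation}\label{eq:taylor}
\Big|\mathcal E_\Delta f(x)-\sum_{i=0}^l\Delta^i\cL_if(x)\Big|\le B\Delta^{l+1}[f]_g\br x^{g+2l+2}.
\end{equation}
Here $\cL_0$ is the identity and $\cL_1=\cL$. Each $\cL_i$ is a differential operator of order at most $2i$ whose coefficients are polynomials of degree at most $2i$ in $\mu$ and $\sigma$. Thus $[\cL_if]_{g+2i}\le B[f]_g$.

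\emph{Step 2: correctors.} Let $f$ be a Schwartz function and $u_0(t)=P_tf$. For $1\le j<r$, use Duhamel's formula to solve
\[
(\partial_t-\cL)u_j=\sum_{i=2}^{j+1}\Big(\cL_i-\frac{\partial_t^i}{i!}\Big)u_{j+1-i},\qquad u_j(0)=0 .
\]
Since $4(j+1-i)+2i\le4j$ for $i\ge2$, induction on $j$ and then on $l$ shows that $[\partial_t^lu_j]_{4j+2l}\le B[f]_0$ whenever $4j+2l\le4r$.

Put $U=\sum_{j<r}\Delta^ju_j$. Expand $u_j(t+\Delta)$ and $\mathcal E_\Delta u_j(t)$ to order $r-j$ in $\Delta$. This is allowed because $4j+2(r-j+1)\le4r$. By the equations for the $u_j$, all terms of total order at most $r$ cancel, and for $t+\Delta\le T$ we get
\begin{equation}\label{eq:U}
|U(t+\Delta,x)-\mathcal E_\Delta U(t,x)|\le B\Delta^{r+1}[f]_0\br x^{4r}.
\end{equation}

\emph{Step 3: recombination.} Let $\Delta=T/J$ for an integer $J$, and let $\nu_0$ be the unit mass at $x_0$. We obtain $\nu_{i+1}$ from the finitely supported measure $\nu_i\mathcal E_\Delta$ by two operations. First discard the atoms with $|x|>J$. Then, in each cube of a grid of side $1/J$, replace the measure by a nonnegative one on a bounded number of its atoms, with the same moments up to degree $8r$.

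The second operation is Carath\'eodory's reduction. While a cube has too many atoms, find a linear dependence among the moment vectors of a bounded number of them, and move the weights along it until one vanishes. There are $O(J^{2d})$ cubes, so computing $\nu_J$ takes at most $BJ^{2d+2}$ queries and operations, including the sorting of atoms into cubes.

The function $\br x^{8r}$ is a polynomial of degree $8r$, and $\mathcal E_\Delta\br x^{8r}\le(1+B\Delta)\br x^{8r}$. So its integrals against all the $\nu_i$ and $\nu_i\mathcal E_\Delta$ are at most $B$. Since $|U|\le B[f]_0\br x^{4r}$, the first operation changes the integral of $U$ by at most $B[f]_0J^{-4r}$. Expanding $u_j$ to degree $r-j$ in each cube shows that the second changes it by at most $B[f]_0J^{-r-1}$. Together with \eqref{eq:U}, a telescoping sum of $\int U(T-i\Delta)\,d\nu_i$ gives
\begin{equation}\label{eq:expansion}
\Big|\int f\,d\nu_J-\E f(X(T))-\sum_{j=1}^{r-1}\Big(\frac TJ\Big)^ju_j(T,x_0)\Big|\le B[f]_0J^{-r}.
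\end{equation}

\emph{Step 4: extrapolation.} Choose $c_1,\dots,c_r$ with $\sum_ic_i=1$ and $\sum_ic_ii^{-j}=0$ for $1\le j<r$; this is a Vandermonde system. Run Step 3 with $J,2J,\dots,rJ$ steps and combine the results with these weights. By \eqref{eq:expansion}, this computes $\E f(X(T))$ with error at most $B[f]_0J^{-r}$.

Finally, let $f=\sum_ic_if_i$, where $f_i$ is the normal density with mean $y$ and covariance $I/(in^2)$. In the Taylor expansion of $p$ at $y$, the odd terms integrate to zero against each $f_i$, and the weights $c_i$ cancel the even terms of positive degree below $r$. Hence $|\E f(X(T))-p(y)|\le Bn^{-r}$. Also $[f]_0\le Bn^{d+4r}\le Bn^{5r}$, uniformly in $y$. Taking $J=n^6$ gives total error at most $Bn^{-r}$ and cost at most $Bn^{12(d+1)}$.
\end{proof}

\end{document}
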